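\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\EOEx}{\hspace*{0pt} \hfill $\triangleleft$}
\newcommand{\Imag}{\operatorname{Im}}

\title{Spectral variation of large normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct normal matrices $A$ and $B$ whose eigenvalues cannot be
paired to within $1.037\,\|A-B\|$. The largest ratio previously known
was $\sqrt{28/27}=1.018\ldots$, from Krause's version of Holbrook's
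$3\times 3$ counterexample to Mirsky's conjecture. That value is
therefore not the best constant in the spectral variation inequality
of Bhatia, Davis and McIntosh. Our matrices come from rotating a zigzag
of eigenvalues by the exponential of a truncated Laurent operator and
then deleting one vector. They exist in every sufficiently large order
and can be taken real. The exact value of the best constant remains
open.
\end{abstract}

\section{Introduction}

Let $A$ and $B$ be $n\times n$ normal matrices with eigenvalues
$a_1,\dots,a_n$ and $b_1,\dots,b_n$. The \emph{optimal matching
distance} between their spectra is
\[
d(A,B)=\min_{\pi\in S_n}\ \max_{1\le j\le n}|a_j-b_{\pi(j)}|.
\]
There is a constant $c$, independent of $n$, such that
\begin{equation}\label{bdm}
d(A,B)\le c\,\|A-B\|,
\end{equation}
where $\|\cdot\|$ is the operator norm. This is a theorem of
Bhatia-Davis-McIntosh \cite{BDM83}. The work of Bhatia-Davis-Koosis
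\cite{BDK89} and H\"ormander-Bernhardsson \cite{HB93} shows that
$c=2.91$ is admissible.

There was good reason to expect, as Mirsky \cite{lM60} did, that $c=1$
would do. First, it does for Hermitian matrices (Weyl \cite{hW12}) and
for unitary matrices (Bhatia-Davis \cite{BD84}). Second, it does when
$A-B$ is normal (Bhatia \cite{rB82}), when $A$ is Hermitian and $B$ is
skew-Hermitian (Sunder \cite{vS82}), and when $A$ and $B$ are scalar
multiples of unitaries (Bhatia-Holbrook \cite{BH85}). Third, the
analogous inequality for the Frobenius norm holds with constant one for
all normal matrices (Hoffman-Wielandt \cite{HW53}). Nevertheless, a
computer search by Holbrook \cite{jH92} found $3\times 3$ matrices that
require $c>1.016$. The following exact example is due to Krause; see
Bhatia \cite{rB97, rB07}.

\begin{example}\label{krause}
Let
\[
A=\operatorname{diag}\Bigl(1,\ \frac{4+5\sqrt3\,i}{13},\
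\frac{-1+2\sqrt3\,i}{13}\Bigr),\qquad
x=\Bigl(\sqrt{5/8},\ 1/2,\ \sqrt{1/8}\Bigr)^t,
\]
and put $W=I-2xx^t$ and $B=-WAW$. Then $d(A,B)=\sqrt{28/13}$ and
$\|A-B\|=\sqrt{27/13}$, so $c\ge\sqrt{28/27}=1.018\ldots$.
\EOEx
\end{example}

\begin{notation}\label{cstar}
We write $c_n$ for the least constant in \eqref{bdm} that works for
matrices of order $n$, and $c_*=\sup_n c_n$. For a matrix $A$ we put
$\Imag A=(A-A^*)/2i$.
\end{notation}

The problem of finding $c_*$ is open; Tang \cite{qT26} gives a recent
account. To our knowledge no pair of matrices, of any order, has been
known to do better than Example \ref{krause}. This leaves room for the
possibility that $c_*=\sqrt{28/27}$, which our main theorem rules out.
We state it briefly here. The full version is Theorem \ref{mainfull}.

\begin{theorem}\label{main}
For every sufficiently large $n$ there are real normal $n\times n$
matrices $A$ and $B$ with
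\[
d(A,B)>1.037\,\|A-B\|.
\]
They can be chosen so that $A+A^t$ and $B+B^t$ each have at most two
distinct eigenvalues. In particular $c_*>1.037>\sqrt{28/27}$.
\end{theorem}

\begin{remark}
We fall short of determining $c_*$. The theorem is a lower bound, which
roughly doubles the known excess of $c_*$ over $1$, and we do not claim
that it is sharp.
\end{remark}

\begin{remark}
The number two in the theorem cannot be lowered to one for both
matrices. If the Hermitian parts of $A$ and $B$ are scalar, then Weyl's
inequality for the skew-Hermitian parts gives $d(A,B)\le\|A-B\|$.
\end{remark}

\begin{remark}
The proof involves no search through matrices. It reduces the problem to
a differential inequality for one real function, and the resulting
bound is given by an elliptic integral. Some elementary arithmetic,
displayed in Section \ref{sec:numbers}, is needed only to evaluate that
integral.
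\end{remark}

\begin{remark}
Several ingredients have precedents. The dimension count that detects a
large matching distance is the one behind \cite{BDM83} and Example
\ref{krause}. Toeplitz matrices linking two interlaced arithmetic
progressions appear in McEachin's work \cite{rM92} on the sharp bound
for Sylvester's equation. Switching on a rotation slowly is in the
spirit of Berg's gradual exchange technique \cite{iB74}, and computing
limiting norms in a $C^*$-algebra of sequences is standard in the
theory of finite sections (B\"ottcher-Silbermann \cite{BS99}). What we
add is a configuration of eigenvalues for which the rotation is cheaper
than expected, and for which a vector can afterwards be deleted without
losing normality.
\end{remark}

\section{Outline of the paper}

We begin with a normal matrix whose eigenvalues form a zigzag on two
horizontal lines. A second matrix is obtained by translating the zigzag
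upward and conjugating by a unitary. So far the spectra are easy to
match. The unitary is chosen so that the top row of the first matrix
and the bottom row of the second have a common vector in their spectral
subspaces. Deleting this vector leaves both matrices normal, and it
forces any matching to join the bottom row of the first matrix to the
top row of the second.

Section \ref{sec:delete} explains the deletion, and Section
\ref{sec:prelim} builds the matrices from a periodic function $\psi$.
In Section \ref{sec:norm} we bound the norm of their difference in terms
of $\psi$ and $\psi'$. Section \ref{sec:angle} chooses $\psi$, and
Section \ref{sec:numbers} estimates the integral that comes out. The
main theorem is assembled in Section \ref{sec:main}. We close with
questions and an index of notation.

\section{Deleting a vector}\label{sec:delete}

A compression of a normal matrix is seldom normal. It is normal,
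however, if the deleted vector involves only eigenvalues on one line.

\begin{lemma}\label{delete}
Let $A$ and $B$ be normal operators on a Hilbert space $K$ of finite
dimension. Let $E$ reduce $A$ and let $F$ reduce $B$. Suppose that
\begin{enumerate}
\item $\dim E+\dim F=\dim K$,
\item each eigenvalue of $A|_E$ is at distance at least $\delta$ from
each eigenvalue of $B|_F$,
\item $\Imag A$ is scalar on $K\ominus E$ and $\Imag B$ is scalar on
$K\ominus F$, and
\item $u\in K$ is a nonzero vector orthogonal to both $E$ and $F$.
\end{enumerate}
Then the compressions $A'$ and $B'$ of $A$ and $B$ to
$K'=K\ominus\mathbb{C}u$ are normal, and
\[
\|A'-B'\|\le\|A-B\|,\qquad d(A',B')\ge\delta.
\]
\end{lemma}

\begin{proof}
The subspace $E$ lies in $K'$ and reduces $A'$, and $A'|_E=A|_E$. On
$K\ominus E$ the operator $A$ is a Hermitian operator plus a scalar.
The same is then true of its compression to $K'\ominus E$. Hence $A'$ is
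normal. Likewise $B'$ is normal and $B'|_F=B|_F$. The norm inequality
holds because $A'-B'$ is a compression of $A-B$.

Now consider any pairing of the eigenvalues of $A'$ with those of $B'$.
Apart from the eigenvalues of $B|_F$, the operator $B'$ has only
\[
\dim K'-\dim F=\dim E-1
\]
eigenvalues, counted with multiplicity. So some eigenvalue of $A|_E$ is
paired with an eigenvalue of $B|_F$, and these are at least $\delta$
apart.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

Throughout we fix real numbers
\begin{equation}\label{params}
\alpha\ge0,\qquad \beta\ge0,\qquad h:=\alpha+\beta<1,\qquad s>0.
\end{equation}

\begin{notation}\label{shift}
Let $(\xi_j)_{j\in\mathbb{Z}}$ be the standard basis of
$\ell^2(\mathbb{Z})$. Define
\[
S\xi_j=\xi_{j+1},\qquad \Sigma\xi_j=(-1)^j\xi_j,\qquad
P=\tfrac12(I+\Sigma).
\]
Thus $\Sigma S=-S\Sigma$, and $P$ projects onto the even coordinates.

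We regard a continuous $2\pi$-periodic function $g$ as the function
$e^{ik}\mapsto g(k)$ on the circle, and we write $L_g=g(S)$. This is the
Laurent operator whose $(j,l)$ entry is the Fourier coefficient
$\hat g(j-l)$. Its norm is $\max|g|$.

For an integer $N\ge2$ let $K_N$ be the span of the $\xi_j$ with
$|j|<N$. Define diagonal operators $X_N$ and $D_N$ by
\[
X_N\xi_j=sj\,\xi_j,\qquad D_N\xi_j=\Bigl(1-\frac{|j|}{N}\Bigr)\xi_j
\qquad (|j|<N),
\]
and let both vanish on $K_N^\perp$.
\end{notation}

\begin{definition}\label{def:angle}
An \emph{angle function} is a $C^1$ function
$\psi:\mathbb{R}\to\mathbb{R}$ such that
\[
\psi(k+\pi)=-\psi(k)\ \text{ for all } k,\qquad \max|\psi|=\pi/2.
\]
\end{definition}

Let $\psi$ be an angle function. Its even Fourier coefficients vanish,
so the self-adjoint operator $L_\psi$ anticommutes with $\Sigma$. The
contractions $D_N$ tend strongly to $I$, and therefore
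$\|D_NL_\psi D_N\|\to\pi/2$. For large $N$ we may thus define
\begin{equation}\label{psiN}
\Psi_N=\lambda_N D_NL_\psi D_N,\qquad U_N=e^{i\Psi_N},
\end{equation}
where $\lambda_N>0$ is chosen to make $\|\Psi_N\|=\pi/2$. Note that
$\lambda_N\to1$. Our two operators are
\begin{equation}\label{AB}
A_N=X_N+i\beta(I-P),\qquad B_N=U_N(A_N+i\alpha I)U_N^*.
\end{equation}
Both are normal, and $K_N$ reduces both of them, as well as $P$ and
$U_N$. On $K_N$ their eigenvalues are as follows, with $|j|<N$.
\[
\begin{array}{c|c|c}
 & j \text{ even} & j\text{ odd}\\ \hline
A_N & sj & sj+i\beta\\
B_N & sj+i\alpha & sj+ih
\end{array}
\]

\begin{prop}\label{matrices}
There is a nonzero $u\in K_N$ such that the compressions $A_N'$ and
$B_N'$ of $A_N$ and $B_N$ to $K_N\ominus\mathbb{C}u$ have the following
properties.
\begin{enumerate}
\item They are normal, of order $2N-2$, and
$\|A_N'-B_N'\|\le\|A_N-B_N\|$.
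\item $d(A_N',B_N')\ge\sqrt{h^2+s^2}$.
\item The eigenvalues of $\Imag A_N'$ lie in $\{0,\beta\}$, and those of
$\Imag B_N'$ lie in $\{\alpha,h\}$.
\item In a suitable orthonormal basis, $iA_N'$ and $iB_N'$ both have
real entries.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{delete} on $K_N$ with
\[
E=PK_N,\qquad F=U_N(I-P)K_N.
\]
The dimensions of $E$ and $F$ add up to $\dim K_N=2N-1$. The eigenvalues
of $A_N|_E$ are even multiples of $s$. Those of $B_N|_F$ are odd
multiples of $s$ translated by $ih$. So hypothesis (2) of the lemma
holds with $\delta=\sqrt{h^2+s^2}$. Hypothesis (3) holds because
$\Imag A_N=\beta I$ on $K_N\ominus E=(I-P)K_N$, while
$\Imag B_N=\alpha I$ on $K_N\ominus F=U_NPK_N$.

Next we find a vector for hypothesis (4). The operator $\Psi_N$ is
self-adjoint, has norm $\pi/2$, has range in $K_N$, and anticommutes
with $\Sigma$. Its spectrum is therefore symmetric, and there is a unit
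vector $w\in K_N$ with
\[
\Psi_Nw=\frac{\pi}{2}\,w,\qquad \Psi_N\Sigma w=-\frac{\pi}{2}\,\Sigma w.
\]
The vectors $w$ and $\Sigma w$ are orthogonal, and
\[
U_N(w+\Sigma w)=i(w-\Sigma w).
\]
The left side lies in $U_NPK_N$ and the right side is a nonzero element
of $(I-P)K_N$. Hence $G:=K_N\ominus(E+F)$ is nonzero. For any nonzero
$u\in G$, Lemma \ref{delete} gives items (1) and (2), and item (3) is
clear from its proof.

For item (4), define an antiunitary involution by
\[
J\sum_j x_j\xi_j=\sum_j(-1)^j\,\overline{x_j}\,\xi_{-j}.
\]
It commutes with $P$ and $D_N$ and anticommutes with $X_N$. Since $\psi$
is real and has only odd frequencies, the $(j,l)$ entry of $JL_\psi J$
is
\[
(-1)^{j-l}\,\overline{\hat\psi(l-j)}=-\hat\psi(j-l).
\]
So $J\Psi_NJ=-\Psi_N$. Because $J$ is conjugate linear, it follows that
$J$ commutes with $U_N$, $iA_N$ and $iB_N$. In particular $J$ preserves
$G$, and we may choose $u\in G$ with $Ju=u$. Then
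$K_N\ominus\mathbb{C}u$ has an orthonormal basis of vectors fixed by
$J$. In this basis $iA_N'$ and $iB_N'$ are real.
\end{proof}

\section{The norm of the difference}\label{sec:norm}

The cutoff $D_N$ varies so slowly that in the limit it behaves like a
scalar between $0$ and $1$. This gives a pointwise bound.

\begin{prop}\label{normbound}
For every angle function $\psi$,
\[
\limsup_{N\to\infty}\|B_N-A_N\|\le
\max_{k\in\mathbb{R}}\Bigl(\sqrt{\alpha^2+s^2\psi'(k)^2}
+\beta\,|\sin\psi(k)|\Bigr).
\]
\end{prop}

\begin{proof}
We first compute $B_N-A_N$. Comparing entries, and using
$\widehat{\psi'}(j)=ij\hat\psi(j)$, we find
\[
i(\Psi_NX_N-X_N\Psi_N)=-s\lambda_ND_NL_{\psi'}D_N.
\]
Also $U_N\Sigma U_N^*=e^{2i\Psi_N}\Sigma$, since $\Psi_N$ anticommutes
with $\Sigma$. Differentiating $e^{it\Psi_N}X_Ne^{-it\Psi_N}$ in $t$ and
writing $I-P=(I-\Sigma)/2$, we obtain
\begin{equation}\label{difference}
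\begin{aligned}
B_N-A_N=i\alpha I
&-s\lambda_N\int_0^1e^{it\Psi_N}D_NL_{\psi'}D_Ne^{-it\Psi_N}\,dt\\
&+\frac{i\beta}{2}\bigl(I-e^{2i\Psi_N}\bigr)\Sigma.
\end{aligned}
\end{equation}

Let $\mathcal{Q}$ be the $C^*$-algebra of bounded sequences of operators
on $\ell^2(\mathbb{Z})$, modulo the sequences that tend to zero in norm.
The norm of the class of $(Y_N)$ is $\limsup\|Y_N\|$. We identify an
operator with the class of the constant sequence, and we let $D$ be the
class of $(D_N)$. Then $0\le D\le I$. Since
\[
\|D_NS-SD_N\|\le 1/N,\qquad D_N\Sigma=\Sigma D_N,
\]
the element $D$ is central in the $C^*$-subalgebra $\mathcal{A}$
generated by $D$, $S$ and $\Sigma$. The unitary $S^2$ is central in
$\mathcal{A}$ as well.

As $\lambda_N\to1$, the class of $(\Psi_N)$ is $D^2\psi(S)$. This
commutes with $D^2\psi'(S)$, so the integrand in \eqref{difference}
becomes constant in $\mathcal{Q}$. The class of $(B_N-A_N)$ is therefore
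\[
Z=i\alpha I-sD^2\psi'(S)+\frac{i\beta}{2}
\bigl(I-e^{2iD^2\psi(S)}\bigr)\Sigma\ \in\ \mathcal{A}.
\]

The norm of an element of a $C^*$-algebra is the supremum of its norms
in the irreducible representations (see Murphy \cite[Chapter 5]{gM90}).
Let $\rho$ be an irreducible representation of $\mathcal{A}$. Central
elements act as scalars, so
\[
\rho(D^2)=\tau I,\qquad \rho(S^2)=e^{2ik}I
\]
for some $\tau\in[0,1]$ and $k\in\mathbb{R}$. Then $R=e^{-ik}\rho(S)$
is a unitary with $R^2=I$, and so $R$ is self-adjoint. Both $\psi$ and
$\psi'$ change sign under translation by $\pi$, which gives
\[
\rho(\psi(S))=\psi(k)R,\qquad \rho(\psi'(S))=\psi'(k)R.
\]
Consequently
\[
\rho(Z)=\bigl(i\alpha I-s\tau\psi'(k)R\bigr)
+\frac{i\beta}{2}\bigl(I-e^{2i\tau\psi(k)R}\bigr)\rho(\Sigma).
\]
The first summand has norm $\sqrt{\alpha^2+s^2\tau^2\psi'(k)^2}$, and
the second has norm $\beta|\sin(\tau\psi(k))|$. Since
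$|\psi(k)|\le\pi/2$, each of these is largest at $\tau=1$. The triangle
inequality finishes the proof.
\end{proof}

\section{Choosing the angle function}\label{sec:angle}

We want the bound in Proposition \ref{normbound} to be at most $1$, with
$s$ as large as possible. This amounts to the differential inequality
$s|\psi'|\le v(\psi)$, where
\begin{equation}\label{speed}
v(x)=\sqrt{(1-\beta|\sin x|)^2-\alpha^2}.
\end{equation}
By \eqref{params}, $v$ is continuous and positive. Put
\begin{equation}\label{Tgamma}
T(\alpha,\beta)=\int_0^{\pi/2}\frac{dx}{v(x)},\qquad
\gamma(\alpha,\beta)=
\sqrt{(\alpha+\beta)^2+\frac{\pi^2}{4\,T(\alpha,\beta)^2}}.
\end{equation}

\begin{lemma}\label{anglelemma}
If $0<s<\pi/(2T(\alpha,\beta))$, there is an angle function $\psi$ with
\[
\sqrt{\alpha^2+s^2\psi'(k)^2}+\beta\,|\sin\psi(k)|\le1
\quad\text{for all } k.
\]
\end{lemma}

\begin{proof}
Write $T=T(\alpha,\beta)$. Since $T<\pi/(2s)$, there is a continuous
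function $r:[0,\pi/2]\to[0,1/s]$ with $r(\pi/2)=0$ and with integral
$T$. Set $\omega(k)=\int_0^kr$ on $[0,\pi/2]$, and extend $\omega$ to
the line by the rules
\[
\omega(\pi-k)=\omega(k),\qquad \omega(-k)=-\omega(k).
\]
Then $\omega$ is $C^1$, and
\[
\omega(k+\pi)=-\omega(k),\qquad \max|\omega|=T,\qquad |\omega'|\le1/s.
\]

The function $\varphi(x)=\int_0^xdy/v(y)$ is an odd $C^1$ diffeomorphism
of $[-\pi/2,\pi/2]$ onto $[-T,T]$. Hence
$\psi=\varphi^{-1}\circ\omega$ is an angle function, and
$s|\psi'|=s\,v(\psi)|\omega'|\le v(\psi)$. Therefore
\[
\sqrt{\alpha^2+s^2\psi'^{\,2}}\le\sqrt{\alpha^2+v(\psi)^2}
=1-\beta|\sin\psi|. \qedhere
\]
\end{proof}

The next example shows where the gain comes from.

\begin{example}
When $\beta=0$ each spectrum lies on a single line. Then $v$ is the
constant $\sqrt{1-h^2}$ and $\gamma(h,0)=1$, in agreement with Weyl's
inequality. Now keep $h$ fixed and open up the zigzag. Differentiating
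under the integral sign gives
\[
\frac{d}{d\beta}T(h-\beta,\beta)\Big|_{\beta=0}
=\int_0^{\pi/2}\frac{\sin x-h}{(1-h^2)^{3/2}}\,dx
=\frac{1-\pi h/2}{(1-h^2)^{3/2}}.
\]
This is negative if $h>2/\pi$, and then $\gamma(h-\beta,\beta)>1$ for
small $\beta>0$. The function $\psi$ must slow down near $\pm\pi/2$,
but it more than makes up the time near $0$.
\EOEx
\end{example}

\section{Estimating the integral}\label{sec:numbers}

\begin{lemma}\label{numbers}
For $\alpha=0.59$ and $\beta=0.375$ we have $T(\alpha,\beta)<4.135$ and
$\gamma(\alpha,\beta)>1.037$.
\end{lemma}

\begin{proof}
Factor $v(x)^2=(1-\alpha-\beta\sin x)(1+\alpha-\beta\sin x)$ on
$[0,\pi/2]$ and substitute $\sin x=(1-t^2)/(1+t^2)$. This gives
\[
T(\alpha,\beta)=2\int_0^1\frac{f(t^2)}{\sqrt{a+bt^2}}\,dt,
\]
where
\[
a=0.035,\qquad b=0.785,\qquad f(y)=(1.215+1.965\,y)^{-1/2}.
\]

Let $q$ be the cubic polynomial that agrees with $f$ at $0$, $0.36$ and
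$1$, and has the same derivative as $f$ at $0.36$. For $0\le y\le1$ the
remainder formula for Hermite interpolation gives a point
$\zeta\in[0,1]$ with
\[
f(y)-q(y)=\frac{f^{(4)}(\zeta)}{24}\,y\,(y-0.36)^2(y-1).
\]
As $f^{(4)}>0$, we have $f\le q$ on $[0,1]$. To five decimal places, the
coefficients of $q$ in order of increasing degree are
\[
0.90722,\qquad -0.69403,\qquad 0.57451,\qquad -0.22693.
\]
Rounding each one up, we conclude that
\[
f(y)\le0.9073-0.6940\,y+0.5746\,y^2-0.2269\,y^3\qquad(0\le y\le1).
\]

The moments $M_j=\int_0^1t^{2j}(a+bt^2)^{-1/2}\,dt$ are elementary. We
have $M_0=b^{-1/2}\operatorname{arsinh}\sqrt{b/a}$, and differentiating
$t^{2j-1}\sqrt{a+bt^2}$ shows that
\[
M_j=\frac{\sqrt{a+b}-(2j-1)\,a\,M_{j-1}}{2jb}\qquad(j\ge1).
\]
To five decimal places, $M_0,\dots,M_3$ are
\[
2.54997,\qquad 0.51993,\qquad 0.27100,\qquad 0.18219.
\]
Hence
\[
\begin{aligned}
\tfrac12\,T(\alpha,\beta)
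&<0.9073\cdot2.55-0.6940\cdot0.5199\\
&\qquad+0.5746\cdot0.2711-0.2269\cdot0.1821<2.0673,
\end{aligned}
\]
and so $T(\alpha,\beta)<4.135$. Finally,
\[
\gamma(\alpha,\beta)^2>0.965^2+\Bigl(\frac{\pi}{8.27}\Bigr)^2
>1.0755>1.037^2. \qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We can now give the full statement.

\begin{theorem}\label{mainfull}
Let $\alpha,\beta\ge0$ with $\alpha+\beta<1$, let $\gamma(\alpha,\beta)$
be as in \eqref{Tgamma}, and let $0<c<\gamma(\alpha,\beta)$. For every
sufficiently large $n$ there are $n\times n$ normal matrices $A$ and $B$
such that
\begin{enumerate}
\item $d(A,B)>c\,\|A-B\|$,
\item the eigenvalues of $\Imag A$ lie in $\{0,\beta\}$, and those of
$\Imag B$ lie in $\{\alpha,\alpha+\beta\}$, and
\item $iA$ and $iB$ have real entries.
\end{enumerate}
Consequently $c_*\ge\gamma(\alpha,\beta)$.
\end{theorem}

\begin{proof}
Choose $s<\pi/(2T(\alpha,\beta))$ so close to that bound that
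\[
\delta:=\sqrt{h^2+s^2}>c.
\]
Take $\psi$ from Lemma \ref{anglelemma}. By Proposition \ref{normbound},
$\limsup\|A_N-B_N\|\le1$. Since $\delta/c>1$, we can fix an $N$ with
$\|A_N-B_N\|<\delta/c$. The matrices $A_N'$ and $B_N'$ of Proposition
\ref{matrices} then satisfy items (1)--(3) for $n=2N-2$.

For $n=2N-2+p$ with $p\ge1$, put
\[
A=A_N'\oplus0_p,\qquad B=B_N'\oplus i\alpha I_p.
\]
Items (2) and (3) persist, and $\|A-B\|<\delta/c$ because $\alpha<1$.
Let $E$ and $F$ be as in the proof of Proposition \ref{matrices}. Then
$A$ has at least $\dim E+p$ eigenvalues in $2s\mathbb{Z}$, and $B$ has
at least $\dim F$ eigenvalues in $s+ih+2s\mathbb{Z}$. These two counts
add up to $n+1$, so every pairing joins a point of the first set to a
point of the second. Thus $d(A,B)\ge\delta$, which gives item (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{numbers}, we may apply Theorem \ref{mainfull} with
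$\alpha=0.59$, $\beta=0.375$ and $c=1.037$. Multiplying both matrices
by $i$ changes neither $d(A,B)$ nor $\|A-B\|$. It makes them real, with
symmetric parts $-\Imag A$ and $-\Imag B$.
\end{proof}

\section{Questions}

The main problem is still to find $c_*$. Here are two that may be more
accessible. Our argument passes to a limit in $N$ and does not say how
large the matrices have to be.

\begin{question}
What is the least $n$ for which $c_n>\sqrt{28/27}$?
\end{question}

Our examples also have very restricted spectra, and one could hope to
treat that class completely.

\begin{question}
What is the best constant in \eqref{bdm} for normal matrices whose
imaginary parts each have at most two distinct eigenvalues? Is it
smaller than $c_*$?
\end{question}

\section*{Index of notation}

\begin{center}
\begin{tabular}{|l|l|}\hline
Symbol or term & Defined in \\ \hline
$c_n$, $c_*$, $\Imag A$ & Notation \ref{cstar} \\ \hline
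$\alpha$, $\beta$, $h$, $s$ & Eq \eqref{params} \\ \hline
$S$, $\Sigma$, $P$, $L_g$, $K_N$, $X_N$, $D_N$ & Notation \ref{shift} \\ \hline
angle function $\psi$ & Def \ref{def:angle} \\ \hline
$\Psi_N$, $U_N$, $\lambda_N$ & Eq \eqref{psiN} \\ \hline
$A_N$, $B_N$ & Eq \eqref{AB} \\ \hline
$A_N'$, $B_N'$ & Prop \ref{matrices} \\ \hline
$v$ & Eq \eqref{speed} \\ \hline
$T(\alpha,\beta)$, $\gamma(\alpha,\beta)$ & Eq \eqref{Tgamma} \\ \hline
\end{tabular}
\end{center}

\end{document}
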